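\documentclass[11pt, letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\nc}{\newcommand}
\nc{\on}{\operatorname}
\nc{\calA}{{\mathcal A}}
\nc{\calG}{{\mathcal G}}
\nc{\calJ}{{\mathcal J}}
\nc{\calM}{{\mathcal M}}
\nc{\calP}{{\mathcal P}}
\nc{\calU}{{\mathcal U}}
\nc{\bbA}{{\mathbb A}}
\nc{\bbD}{{\mathbb D}}
\nc{\bbG}{{\mathbb G}}
\nc{\bbP}{{\mathbb P}}
\nc{\bbQ}{{\mathbb Q}}
\nc{\bbZ}{{\mathbb Z}}
\nc{\bfa}{{\mathbf a}}
\nc{\bfc}{{\mathbf c}}
\nc{\bff}{{\mathbf f}}
\nc{\Gr}{{\on{Gr}}}
\nc{\Fl}{{\mathcal F\!\ell}}
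\nc{\Spa}{\on{Spa}}
\nc{\Spd}{\on{Spd}}
\nc{\spe}{\on{sp}}
\nc{\Bk}{{\mathrm B}}
\nc{\dR}{{\mathrm{dR}}}
\nc{\tube}[1]{{\mathopen{]}#1\mathclose{[}}}
\numberwithin{equation}{section}

\begin{document}

\title{Tubular neighborhoods of local models are contractible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the tubular neighborhoods of v-sheaf local models at closed points have contractible Berkovich spaces. This holds for every reductive group, parahoric level, coweight and residue characteristic, and it strengthens the theorem of Gleason--Louren\c{c}o that these spaces are connected. The same conclusion follows for moduli of $p$-adic shtukas. The contractions are built from Gauss points of root groups, tori and Demazure varieties, and no nearby cycles are needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The singularities of Shimura varieties at parahoric level are governed by local models. These were defined by lattice conditions in \cite{RZ96}, as closures in global affine Grassmannians in \cite{Zhu14,PZ13}, and finally as v-sheaves by Scholze--Weinstein \cite{SW20}. The v-sheaves come from schemes in the cases relevant to Shimura varieties \cite{AGLR22}, but not in general. What always exists, in place of the local ring at a closed point, is the tubular neighborhood: the part of the generic fiber that specializes to the point. It is a nonarchimedean Milnor fiber, and our purpose is to determine its homotopy type. We begin with the notation.

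\begin{definition}\label{defn}
Let $F$ be a nonarchimedean local field with ring of integers $O$ and uniformizer $\pi$. Let $C$ be a completed algebraic closure of $F$, and $k$ the residue field of $C$. Let $G$ be a connected reductive $F$-group, $\calG$ a parahoric $O$-model, and $\mu$ a conjugacy class of geometric cocharacters. We write $\calM_{\calG,\mu}$ for the v-sheaf local model of \cite{SW20,AGLR22}, base changed to $\Spd O_C$. Its generic fiber is the Schubert variety $X=\Gr_{G,\mu}$ over $C$, with open cell $X^\circ$. Its reduced special fiber is a closed subscheme $\calA$ of the affine flag variety $\Fl_\calG$ over $k$.

We denote by $X^\Bk$ the Berkovich space of $X$, consisting of its rank one points. For a closed subset $Z\subset\Fl_\calG$, the \emph{tube} $\tube{Z}\subset X^\Bk$ is the set of points that specialize into $Z$.
\end{definition}

For $x\in\calA(k)$, the tube $\tube{x}$ is the Berkovich space of the tubular neighborhood $\calM^\circledcirc_{\calG,\mu/x}$ of \cite[Definition 4.38]{Gle22}, and one is connected if and only if the other is. Gleason--Louren\c{c}o \cite[Theorem 1.3]{GL22} proved that $\calM_{\calG,\mu}$ is unibranch, that is, that all the $\tube{x}$ are connected. This gave the normality of scheme-theoretic local models, and it enters the computation of the connected components of moduli of shtukas and of affine Deligne--Lusztig varieties \cite{Gle21,GLX22}.

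Subsequent progress has concerned the scheme-theoretic case. The special fibers are always Frobenius split \cite{CL25}, and the local models are always Cohen--Macaulay \cite{HY25,HSY26}; see also \cite{FHLR22} for rationality of the singularities in equal characteristic. To our knowledge, the homotopy type of the tubes was known only in special situations, such as polystable reduction \cite{Ber99}. Our main result determines it in all cases.

\begin{theorem}\label{thm_main}
For every pair $(\calG,\mu)$ and every $x\in\calA(k)$, the tube $\tube{x}$ is contractible.

More generally, let $Z\subset\calA$ be a closed point or a non-empty closed union of Iwahori orbits. Then $\tube{Z}$ and $\tube{Z}\cap(X^\circ)^\Bk$ are contractible.
\end{theorem}

There is no restriction on the residue characteristic $p$, on the ramification of $G$, or on $\mu$. Contractibility is meant in the usual sense, also when $X$ is not an analytic space. The theorem has no analogue for \'etale homotopy types: for $\mathrm{GL}_2$, the minuscule coweight and Iwahori level, the tube at the singular point is an open annulus.

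The theorem passes to the integral moduli spaces of shtukas of \cite[Lecture 25]{SW20}, through a correspondence constructed by Gleason.

\begin{corollary}\label{cor_shtukas}
Let $F=\bbQ_p$ and $b\in B(G,\mu)$. The geometric tubular neighborhoods of the integral moduli space of shtukas attached to $(\calG,b,\mu)$, at all closed points of its special fiber, have contractible Berkovich spaces.
\end{corollary}

For schemes, a tube depends only on the completed local ring. So Theorem \ref{thm_main} applies to the formal fibers of integral models of Shimura varieties with a local model diagram, such as those of \cite{KP18}. It also constrains semistable resolutions.

\begin{corollary}\label{cor_dual}
Let $\mu$ be minuscule. Let $\mathfrak X$ be a strictly semistable modification of the scheme-theoretic local model, over a finite extension of the completed maximal unramified extension of the reflex field, which does not change the generic fiber. If the preimage $D$ of $x\in\calA(k)$ is a union of components of the special fiber of $\mathfrak X$, then the dual complex of $D$ is contractible.
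\end{corollary}

\begin{proof}
The tube $\tube{x}$ is the tube of $D$ in $\mathfrak X$. Berkovich's deformation retraction onto the skeleton keeps the reduction of each point in a fixed stratum \cite[Theorem 5.2]{Ber99}. It therefore retracts $\tube{x}$ onto the open star of the dual complex of $D$, which in turn retracts onto that complex.
\end{proof}

\begin{remark}
Statements of this kind are finer than rationality of singularities. In characteristic zero, the dual complex of a rational singularity can have the homotopy type of any finite $\bbQ$-acyclic complex, and contractibility for isolated klt singularities is proved with the minimal model program; see \cite{dFKX} and the references there.
\end{remark}

We now describe the proof. We may assume that $x$ is a point $w$ coming from the Iwahori--Weyl group. The tube $\tube{w}$ is too small to be preserved by a contracting flow, so we first enlarge it. Follow a gallery that starts at the base alcove, passes through $w$, and goes off to infinity. Each alcove beyond $w$ has an Iwahori group, and the closures of the orbits of $w$ under these groups form an increasing sequence. We show that the tubes over consecutive terms are homotopy equivalent. The homotopy is translation by a generic element of a root group of radius \emph{slightly larger than one}; such a translate always specializes to a fixed point of the root group. Far along the gallery, the orbit closure $Z$ meets $\calA$ in a union of attractors for a cocharacter $\chi$. The flow of $\chi^{-1}$ then preserves $\tube{Z}$.

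This flow contracts only a dense open cell $\Omega\subset X$, and no group acting on $X$ moves the smaller Schubert strata into $\Omega$. The last ingredient is a homotopy that pushes all of $X^\Bk$ into $\Omega^\Bk$ instantly. We obtain it by choosing approximate lifts to a Demazure resolution, continuously and one projective line at a time.

Homotopies defined by Gauss points of groups are due to Berkovich \cite[Chapters 5 and 6]{Ber90}, and the last homotopy is in the spirit of the inflation homotopy of Hrushovski--Loeser \cite{HL16}. Torus contractions were used to prove unibranchness in \cite{LLHLM} and \cite[Section 2]{GL22}, where loop rotation is available. Attractors in local models were studied in \cite{HR21,AGLR22}. The passage from a point to a union of attractors was suggested by the behavior of constant terms with $\mathbb F_p$-coefficients \cite{CP}. We use neither \cite{GL22} nor \cite{Zhu14}, so we obtain in particular a new proof that local models are unibranch.

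\section{Gauss points and specialization}\label{sec_gauss}

In this section, we fix our conventions on Berkovich spaces and recall what we need about local models. We replace $F$ by the completion of its maximal unramified extension, so that $O$ has residue field $k$ and $G$ is quasi-split. If $G$ is a torus, then $X$ is a point, and we exclude this case.

All generic fibers are taken over $\Spd C$. The letters $K$ and $K'$ denote complete algebraically closed extensions of $C$, and $k_K$ is the residue field of $K$. For a v-sheaf $Y$, we write $Y(K)$ for its points with values in $\Spa(K^\flat,O_{K^\flat})$. Let $A(K)=W_O(O_{K^\flat})$ be the ring of ramified Witt vectors, whose elements are the series $\sum_j[a_j]\pi^j$, and let $\xi$ generate the kernel of $A(C)\to O_C$. The map $A(K)\to B^+_\dR(K)$ inverts all non-zero Teichm\"uller elements. We use the same notation over affinoid perfectoid spaces. In characteristic $p$, one has $K^\flat=K$, and these rings are power series rings.

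Every small v-sheaf $Y$ has a Berkovich space $Y^\Bk$, see \cite[Section 13]{Sch17}. Its points are the $K$-points of $Y$ up to extension of $K$. For affinoid perfectoid $Y$ it is the Berkovich spectrum, and in general it has the quotient topology for the maps from affinoid perfectoid spaces. If $Y$ is qcqs, then $Y^\Bk$ is compact and is the maximal Hausdorff quotient of $|Y|$. The map $(Y\times_WY')^\Bk\to Y^\Bk\times_{W^\Bk}Y'^\Bk$ is always surjective. A surjection of qcqs v-sheaves induces a quotient map of Berkovich spaces, so continuity can be tested on covers.

For a countable set $J$, let $\bbD^J=\Spa C^\flat\langle u_j^{1/p^\infty}\mid j\in J\rangle$ be the perfectoid unit polydisc. Given $y\in Y(K)$ and $r\in[0,1]^J$, the Gauss norm
\[
\textstyle\sum_\nu a_\nu u^\nu\longmapsto\max_\nu|a_\nu|r^\nu
\]
over $K^\flat$ defines a point $\gamma(y,r)\in(Y\times\bbD^J)^\Bk$. We represent it by a pair $(y,u)$ over a larger field $K'$, and we say that $u$ is \emph{generic of radius $r$ over $K$}. Radii larger than $1$ are treated by rescaling the coordinates.

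\begin{lemma}\label{lem_gauss}
This defines a continuous map $\gamma\colon Y^\Bk\times[0,1]^J\to(Y\times\bbD^J)^\Bk$.
\end{lemma}

\begin{proof}
Gauss norms are compatible with extension of $K$, so $\gamma$ is well defined. If $Y$ is affinoid perfectoid, the function $\max_\nu|a_\nu(y)|r^\nu$ is continuous in $(y,r)$ for finite sums, hence also for their uniform limits. The general case follows, because a quotient map remains one after taking the product with a compact Hausdorff space.
\end{proof}

The following known facts are all that we use about local models.

\begin{proposition}[\cite{Gle22,AGLR22}]\label{prop_sp}
The diamond $X$ is proper and spatial, and $\calA$ is perfectly projective and stable under $L^+\calG$. There is a continuous spectral map $\spe\colon|X|\to|\calA|$ with the following properties.
\begin{enumerate}
\item Every $y\in X(K)$ has a reduction $\bar y\in\calA(k_K)$, functorially in $K$. If $O_C\subset K^+\subset O_K$ is an open valuation subring, then $\spe$ sends the point of $|X|$ defined by $y$ and $K^+$ to the center at $\bar y$ of the valuation ring $K^+/\mathfrak m_K$.
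\item For $g\in\calG(A(K))$ with image $\bar g\in\calG(W_O(k_K))$, we have $\overline{gy}=\bar g\,\bar y$.
\item For every $x\in\calA(k)$, the tube $\tube{x}$ is non-empty.
\end{enumerate}
\end{proposition}

\begin{proof}
For $p$-adic $F$, the local model is a flat kimberlite, stable under the positive loop group, with dense generic fiber \cite[Section 4, especially Proposition 4.14]{AGLR22}. Specialization maps of kimberlites are continuous and spectral \cite[Theorem 4.40]{Gle22}. They are defined by extending a point, uniquely, to $\Spd$ of its valuation ring and then reducing. This gives (1) and (2). The formal neighborhood of $x$ is open, so it meets the generic fiber, which gives (3). In characteristic $p$, the local model comes from a flat projective scheme \cite{Ric16}, and these are the usual properties of its reduction map.
\end{proof}

Thus $\tube{Z}$ is the set of classes of points $y\in X(K)$ with $\bar y\in Z(k_K)$. It is open in $X^\Bk$, since its complement is the image of the quasi-compact set $\spe^{-1}(\calA\setminus Z)$.

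\section{Moving into the open cell}\label{sec_cell}

This section concerns only the generic fiber. Fix a maximal torus $T$ and a Borel subgroup $B=TU$ of $G_{\bar F}$. Let $\lambda$ be the $B$-dominant representative of $\mu$, and put
\[
y_0=\lambda(\xi)\in X(C),\qquad\Omega=L^+U\cdot y_0\subset X^\circ.
\]
The v-sheaf orbit $\Omega$ is the preimage of the big cell under the Bia\l{}ynicki-Birula map from $X^\circ$ to a partial flag variety, see \cite[Section VI.2]{FS21}. It is open in $X$ and stable under specialization, so $\Omega^\Bk$ is an open subspace of $X^\Bk$. We shall deform $X^\Bk$ into it.

The de Rham period rings are $\bar F$-algebras. We may therefore identify $G$ with a Chevalley group $H$ over $\bbZ$, and $T$, $B$ with its standard subgroups. This integral structure is unrelated to $\calG$. Let $\calJ\subset L^+H$ be the preimage of $B$, and call the points of $LH/\calJ$ \emph{chambers}. For a simple affine reflection $s$, let $\calP_s\supset\calJ$ be the corresponding parahoric group. The \emph{$s$-panel} of a chamber $g\calJ$ is the projective line $g\calP_s/\calJ$. We refer to \cite[Section VI.5]{FS21} for these objects and for Demazure resolutions.

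Write the longest element of the double coset of $\lambda$ as a reduced word $\tau s_1\cdots s_n$, where $\tau$ has length zero. Let $Y_i\subset LH/\calJ$ be the Schubert variety of $\tau s_1\cdots s_i$. Then $Y_0=\{\tau\}$, and $Y_n$ is the preimage of $X$. The variety $Y_i$ is the image of the proper diamond of galleries $(c_0=\tau,c_1,\dots,c_i)$, with $c_j$ in the $s_j$-panel of $c_{j-1}$. The Bruhat decomposition gives two standard facts.
\begin{enumerate}
\item[(D1)] The $s_i$-panel of a point of $Y_i(K)$ either meets $Y_{i-1}(K)$ in exactly one point or is contained in it.
\item[(D2)] If a gallery satisfies $c_i\ne c_{i-1}$ for all $1\le i\le n$, then $c_n$ lies in the open $\calJ$-orbit of $Y_n$. Hence its image in $X$ lies in $\Omega$.
\end{enumerate}

A \emph{configuration space} is a proper diamond obtained from $Y_n$ by finitely many steps of the following kind. Given $W$, whose points are tuples of chambers, a \emph{step} $q\colon P\to W$ adjoins one more chamber, lying in the $s$-panel of $\tau$ or of a specified member of the tuple.

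\begin{lemma}\label{lem_charts}
Every configuration space $W$ admits a surjection $\widetilde W\to W$ from a finite disjoint union of finite-dimensional polydiscs, over which all its chambers lift to $H(A(\widetilde W)[1/\xi])$. In particular, $W^\Bk$ and $X^\Bk$ are compact and metrizable.

If $g,g'\in H(A(K)[1/\xi])$ lift the same chamber, then the two resulting identifications of its $s$-panel with $\bbP^1_K$ differ by an element of $\mathrm{PGL}_2(O_K)$.
\end{lemma}

\begin{proof}
Let $a$ be the simple affine root of $s$, and $\varphi_a\colon\mathrm{SL}_2\to H$ the associated homomorphism over $\bbZ[\xi^{\pm1}]$. It identifies $\bbP^1$ with $\calP_s/\calJ$. The two maps
\[
u\mapsto\varphi_a\begin{pmatrix}1&0\\ [u]&1\end{pmatrix},\qquad
u\mapsto\varphi_a\begin{pmatrix}[u]&-1\\ 1&0\end{pmatrix}
\]
from $\bbD$ to $\calP_s$ cover this line. Products of such maps cover the space of galleries, hence $Y_n$, and then every further step. Since $C^\flat$ has a countable dense subset, $\widetilde W^\Bk$ is compact metrizable, and so are its Hausdorff quotients.

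We have $A(K)[1/\xi]\cap B_\dR^+(K)=A(K)$, because $A(K)/\xi=O_K$ injects into $K$. So $g^{-1}g'$ lies in $H(A(K))$ and reduces into $B(O_K)$. As $A(K)$ is $\xi$-adically complete, $g^{-1}g'$ is a product of an element of $T(A(K))$ and of elements $x_\beta(b)$, with $\beta$ a positive affine root and $b\in A(K)$. On $\calP_s/\calJ$, the torus factor acts by multiplication by a unit of $O_K$, the element $x_a(b)$ acts by an integral translation, and the remaining factors act trivially.
\end{proof}

Let $q\colon P\to W$ be a step. By the lemma, the chordal distance on $\bbP^1$ induces a function
\[
d\colon(P\times_WP)^\Bk\to[0,1].
\]
It is continuous, as one sees on $\widetilde W\times\bbP^1\times\bbP^1$. For $z\in P(K)$ and $\rho\in[0,1]$, let $\eta(z,\rho)\in P^\Bk$ be the Gauss point of the closed disc of radius $\rho$ around $z$ in its panel. For $\rho=1$, this means the Gauss point of $\bbP^1$. Then
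\begin{equation}\label{eq_eta}
\eta(z,0)=z,\qquad\eta(z,\rho)=\eta(z',\rho)\ \text{ if }d(z,z')\le\rho.
\end{equation}
The map $\eta\colon P^\Bk\times[0,1]\to P^\Bk$ is continuous by Lemma \ref{lem_gauss}. Indeed, in a standard chart over $\widetilde W$ it is given by $z+u^\sharp$, with $u$ generic of radius $\rho$.

The map $q\colon P^\Bk\to W^\Bk$ is open. It suffices to check this for $\widetilde W\times\bbP^1\to\widetilde W$. That map is open by smoothness \cite[Propositions 23.11 and 24.4]{Sch17} and closed by properness. So it preserves the class of open subsets that are stable under specialization, and these are the open subsets of the Berkovich spaces.

Finally, $Y_n^\Bk\to X^\Bk$ has a continuous section. Lift $y\in X(K)$ to $H(A(K)[1/\xi])$, so that its fiber becomes $H/B$, and take the generic point of the unit polydisc in the big cell. This is the unique point reducing to the generic point of $H/B$, so it is fixed by $H(O_K)$. Two lifts differ by an element of $H(A(K))$, so the result is independent of the lift. It is continuous by Lemma \ref{lem_gauss}, applied on $\widetilde Y_n$.

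The next lemma provides approximate sections of maps whose fibers jump from a point to a line.

\begin{lemma}\label{lem_selection}
Let $q\colon P\to W$ be a step and $R\subset P$ a closed subdiamond. Assume that, for all $K$, each fiber of $R(K)\to W(K)$ has at most one element or is the whole panel. Then there is a continuous map $\sigma\colon W^\Bk\times(0,1]\to P^\Bk$ such that:
\begin{enumerate}
\item $\sigma(w,t)$ is the Gauss point of a disc of positive radius in the panel over $w$;
\item if $(w_m,t_m)\to(w,0)$ and $w\in q(R^\Bk)$, then every accumulation point of $\sigma(w_m,t_m)$ lies in $R^\Bk$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $Q=q(R^\Bk)$, and let $Q_\infty\subset Q$ be the set of points whose whole fiber lies in $R^\Bk$. Both sets are closed, the second because $q$ is open.

Choose a continuous function $\phi\colon P^\Bk\to[0,1]$ with zero set $R^\Bk$. Its minimum along the fibers of $q$ is continuous on $W^\Bk$, since $q$ is open and proper. Hence the set $N\subset P^\Bk$ where this minimum is attained is closed. It surjects onto $W^\Bk$ and agrees with $R^\Bk$ over $Q$. Let $\delta(w)$ be the maximum of $d$ on the points of $(P\times_WP)^\Bk$ over $w$ whose two projections lie in $N$. By compactness, $\delta$ is upper semicontinuous. By the assumption on $R$, it vanishes on $Q\setminus Q_\infty$.

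Consider the metrizable space $(W^\Bk\times[0,1])\setminus(Q_\infty\times\{0\})$. The function equal to $0$ on its closed subset $(Q\setminus Q_\infty)\times\{0\}$ and to $1$ elsewhere is lower semicontinuous. It dominates the upper semicontinuous function $\max(\delta(w),t)$. By Hahn's insertion theorem, there is a continuous function $\rho$ between the two. For $t>0$, define
\[
\sigma(w,t)=\eta\bigl(z,\rho(w,t)\bigr)\qquad\text{for any }z\in N\text{ over }w.
\]
This is independent of $z$ by \eqref{eq_eta}, because $\rho(w,t)\ge\delta(w)$. It is continuous, because $N\times(0,1]\to W^\Bk\times(0,1]$ is a quotient map. Property (1) holds since $\rho(w,t)\ge t$.

Property (2) is clear if $w\in Q_\infty$. Otherwise $\rho(w_m,t_m)\to0$. Choose $z_m\in N$ over $w_m$. Along a subsequence, $z_m$ converges to a point $z\in N$ over $w$, which lies in $R^\Bk$. Along the same subsequence, $\sigma(w_m,t_m)$ converges to $\eta(z,0)=z$. This argument applies to every subsequence, so (2) follows.
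\end{proof}

\begin{proposition}\label{prop_inflation}
There is a continuous map $h\colon X^\Bk\times[0,1]\to X^\Bk$ with $h(y,0)=y$ and $h(y,t)\in\Omega^\Bk$ for all $t>0$.
\end{proposition}

\begin{proof}
We first walk backward from $y$ to a chamber near $\tau$, and then forward from $\tau$ along a nearby gallery. Put $W_0=R_0=Y_n$, and call its chamber $c'_n$. Define steps $W_j\to W_{j-1}$ and closed subdiamonds $R_j\subset W_j$, for $1\le j\le2n$, as follows.
\begin{itemize}
\item For $i=n,\dots,1$, adjoin a chamber $c'_{i-1}$ in the $s_i$-panel of $c'_i$. Add the condition $c'_{i-1}\in Y_{i-1}$ to those already imposed.
\item Put $c_0=\tau$. For $i=1,\dots,n$, adjoin a chamber $c_i$ in the $s_i$-panel of $c_{i-1}$. Add the condition $c_i=c'_i$.
\end{itemize}
Each $R_j$ satisfies the assumption of Lemma \ref{lem_selection} and has image $R_{j-1}$. For $j\le n$, this is (D1). For $j>n$, the map $R_j\to R_{j-1}$ is bijective on $K$-points, since $c'_0=\tau=c_0$ on $R_n$. Let $\sigma_j$ be the map given by the lemma.

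Let $\Sigma_0(y,t)\in Y_n^\Bk$ be the value at $y$ of the section constructed above. Define continuous maps $\Sigma_j\colon X^\Bk\times(0,1]\to W_j^\Bk$ by
\[
\Sigma_j(y,t)=\sigma_j\bigl(\Sigma_{j-1}(y,t),t\bigr).
\]
The chamber $c'_n$ of $\Sigma_j(y,t)$ lies over $y$. By induction on $j$, compactness and Lemma \ref{lem_selection}(2), all accumulation points of $\Sigma_j(y_m,t_m)$ lie in $R_j^\Bk$ whenever $t_m\to0$.

For $t>0$, let $h(y,t)$ be the image in $X^\Bk$ of the chamber $c_n$ of $\Sigma_{2n}(y,t)$. By Lemma \ref{lem_selection}(1), we have $c_i\ne c_{i-1}$ for all $i$. So $h(y,t)\in\Omega^\Bk$ by (D2). On $R_{2n}$ we have $c_n=c'_n$. Therefore $h(y_m,t_m)\to y$ whenever $(y_m,t_m)\to(y,0)$, and $h$ extends continuously by $h(y,0)=y$.
\end{proof}

\begin{corollary}\label{cor_inflation}
For every open subset $V\subset X^\Bk$, the inclusions
\[
V\cap\Omega^\Bk\subset V\cap(X^\circ)^\Bk\subset V
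\]
are homotopy equivalences.
\end{corollary}

\begin{proof}
As $V$ is metrizable, there is a continuous function $\epsilon\colon V\to(0,1]$ with $h(y,t)\in V$ for all $t\le\epsilon(y)$. The homotopy $(y,s)\mapsto h(y,s\epsilon(y))$ preserves each of the three spaces. It starts at the identity and ends with a map into the smallest one.
\end{proof}

\section{Enlarging tubes along galleries}\label{sec_gallery}

We now compare tubes over different closed subsets of $\Fl_\calG$, always assumed to be quasi-compact. The basic principle is that only the fixed points of a unipotent group matter.

\begin{proposition}\label{prop_unipotent}
Let $\calU\to\calG$ be a homomorphism of smooth affine $O$-groups. Suppose that $\bbG_m$ acts on $\calU$ by group automorphisms, and that $\calU$ is equivariantly isomorphic, as a scheme, to $\bbA^m$ with positive weights $d_1,\dots,d_m$. Let $Z'\subset Z$ be closed subsets of $\Fl_\calG$ that are stable under $\calU(O)$. If every $\calU(O)$-fixed point of $Z(k)$ lies in $Z'$, then the inclusion $\tube{Z'}\subset\tube{Z}$ is a homotopy equivalence.
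\end{proposition}

\begin{proof}
By density of $k$-points, $Z$ and $Z'$ are stable under $L^+\calU$, and $Z'$ contains the whole fixed locus of $\calU(O)$ in $Z$.

Let $y\in X(K)$ and $r\in[0,2]$. Take elements $b_{ij}$, for $1\le i\le m$ and $j\ge0$, which are generic of radii $r^{d_i}$ over $K$. Let $g_r$ be the point of $\calU$ whose $i$-th coordinate is $\sum_j[b_{ij}]\pi^j$. It defines an element of $G(B_\dR^+(K'))$, so it acts on $X$. By Lemma \ref{lem_gauss}, the map
\[
X^\Bk\times[0,2]\to X^\Bk,\qquad(y,r)\mapsto g_ry,
\]
is continuous. It is the identity for $r=0$. For $r\le1$, we have $g_r\in\calU(A(K'))$, so the map preserves $\tube{Z}$ and $\tube{Z'}$.

We claim that \emph{for $r>1$, the reduction of $g_ry$ is fixed by $\calU(O)$.} Enlarge $K$ so that $r=|\rho|$ for some $\rho\in K^\flat$. Writing $*$ for the $\bbG_m$-action, we have $g_r=[\rho]*g_1$. Here $g_1$ is the tautological point over the completed residue field $L$ at the Gauss point of the unit polydisc over $K^\flat$. We take for $K'^\flat$ the completed algebraic closure of $L$.

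Let $e\in\calU(O)$. Since $|\rho|>1$, the element $e'=[\rho^{-1}]*e$ lies in $\calU(A(K))$ and reduces to the identity in $\calU(W_O(k_K))$. The unit polydisc represents the functor $(R,R^+)\mapsto\calU(W_O(R^+))$. Left translation by $e'$ is thus an automorphism of the polydisc whose reduction is the identity. It induces an automorphism $\alpha$ of $L$ over $K^\flat$, trivial on the residue field, such that $\alpha(g_1)=e'g_1$. The absolute Galois group of $L$ surjects onto that of its residue field. So we can extend $\alpha$ to $K'^\flat$ in such a way that it acts trivially on $k_{K'}$. Now
\[
\alpha(g_ry)=\bigl([\rho]*(e'g_1)\bigr)y=e\,g_ry.
\]
By Proposition \ref{prop_sp}, the left side reduces to $\overline{g_ry}$ and the right side to $e\cdot\overline{g_ry}$. This proves the claim.

The tube $\tube{Z}$ is open and metrizable. So there is a continuous function $\epsilon\colon\tube{Z}\to(0,1]$ with $g_ry\in\tube{Z}$ for all $r\le1+\epsilon(y)$. By the claim, $g_ry\in\tube{Z'}$ whenever $1<r\le1+\epsilon(y)$. Hence the homotopy $(y,s)\mapsto g_{s(1+\epsilon(y))}y$ preserves both tubes, starts at the identity, and ends with a map into $\tube{Z'}$.
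\end{proof}

We apply this to root groups. Let $S\subset G$ be a maximal split torus whose apartment contains the facet $\bff$ of $\calG$. Fix an alcove $\bfa$ of this apartment with $\bff$ in its closure. The centralizer $T$ of $S$ is a maximal torus, and cocharacters of $S$ extend to homomorphisms $\bbG_m\to\calG$. Let $\mathcal W\subset\Fl_\calG(k)=G(F)/\calG(O)$ be the image of the Iwahori--Weyl group. Each $w\in\mathcal W$ determines a facet $w\bff$ of the apartment.

For an alcove $\bfc$ of the apartment, let $I_\bfc\subset G(F)$ be its Iwahori subgroup. Its orbits on $\Fl_\calG(k)$ are indexed by $\mathcal W$. We write $Z_\bfc(w)$ for the closure of $I_\bfc\cdot w$.

For a closed half-apartment $\psi$ bounded by a wall, let $U_\psi$ be the subgroup fixing $\psi$ in the corresponding non-divisible root group. It is the group of $O$-points of a smooth model $\calU_\psi$ of the root group. This model is an affine space on which $S$ acts through the root and its double, see \cite[Section 4.3]{BT84}. If $\psi$ contains $\bfa$, then $\calU_\psi$ maps to $\calG$, and Proposition \ref{prop_unipotent} applies to it.

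\begin{lemma}\label{lem_wall}
Let $\bfc,\bfc'$ be adjacent alcoves, and let $\psi$ be the half-apartment containing $\bfc$ but not $\bfc'$. Let $w\in\mathcal W$.
\begin{enumerate}
\item If $w\bff\not\subset\psi$, then $U_\psi$ has no fixed point in $I_\bfc\cdot w$.
\item If $w\bff\subset\psi$, then $Z_\bfc(w)\subset Z_{\bfc'}(w)$. Both sets are stable under $U_\psi$, and all fixed points of $U_\psi$ in the second lie in the first.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The projection of $w\bff$ to the common face of $\bfc$ and $\bfc'$ is the alcove $\bfc'$. For $g\in I_\bfc$, the projection of $gw\bff$ is therefore $g\bfc'\ne\bfc$. The group $U_\psi$ permutes transitively the infinitely many alcoves other than $\bfc$ that contain this face. So it does not fix $gw$.

(2) Let $s$ be the reflection exchanging $\bfc$ and $\bfc'$, and let $P$ be the parahoric subgroup of their common face. Use the Bruhat order defined by $\bfc$. We have $w\le sw$, so $Z_\bfc(sw)=P\cdot Z_\bfc(w)$. This set is $P$-stable, hence
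\[
Z_{\bfc'}(w)=s\cdot Z_\bfc(sw)=Z_\bfc(sw)\supset Z_\bfc(w).
\]
Both sets are stable under $I_\bfc\supset U_\psi$. Their difference is a union of orbits $I_\bfc\cdot sv$ with $v\le w$ and $v<sv$. The last inequality says that $sv\bff\not\subset\psi$, so (1) applies.
\end{proof}

A cocharacter $\chi$ of $S$ acts on $\Fl_\calG$ by $z\mapsto\chi([t])z$. For a geometric point $z$ of $\calA$, the limit $\lim_{t\to0}\chi([t])z$ exists in $\calA$ by properness.

\begin{proposition}\label{prop_enlarge}
For every $w\in\mathcal W$, there are a regular cocharacter $\chi$ of $S$ and a $\chi$-stable closed subset $Z\subset\Fl_\calG$ containing $w$ such that:
\begin{enumerate}
\item the inclusion $\tube{w}\subset\tube{Z}$ is a homotopy equivalence;
\item if $z$ is a geometric point of $\calA$ and $\lim_{t\to0}\chi([t])z$ lies in $Z$, then $z$ lies in $Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
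Choose an alcove $\bfc_0$ of the apartment with $w\bff$ in its closure. Take a generic ray that starts in $\bfa$ and passes through $\bfc_0$. Its direction is regular, and it crosses the walls one at a time. Let $\bfc_0,\bfc_1,\bfc_2,\dots$ be the alcoves that it meets from $\bfc_0$ on.

The half-apartment $\psi_i$ containing $\bfc_i$ but not $\bfc_{i+1}$ contains the initial segment of the ray. Hence it contains $\bfa$ and $w\bff$. By Lemma \ref{lem_wall}(2) and Proposition \ref{prop_unipotent}, each inclusion $\tube{Z_{\bfc_i}(w)}\subset\tube{Z_{\bfc_{i+1}}(w)}$ is a homotopy equivalence. Moreover $Z_{\bfc_0}(w)=\{w\}$. So (1) holds for $Z=Z_{\bfc_N}(w)$, whatever the value of $N$.

Let $U^+$ be the unipotent radical of the Borel subgroup fixing the end of the ray. Choose $\chi$ such that $U^+$ is generated by the root groups on which $\chi$ has positive weight. By the Iwasawa decomposition, every $z\in\calA(k)$ can be written as $nv$, with $n\in U^+(F)$ and $v\in\mathcal W$. Then $v=\lim_{t\to0}\chi([t])z$ lies in the finite set $\calA(k)\cap\mathcal W$. The preimage of $\calA(k)$ in $G(F)$ is bounded, so all these $n$ lie in a bounded subset of $U^+(F)$. For large $N$, this subset is contained in $I_{\bfc_N}$.

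Fix such an $N$. Then $\calA$ is covered by finitely many orbits of the positive loop group with $k$-points $U^+(F)\cap I_{\bfc_N}$. Each of them contracts to a point $v\in\mathcal W$. These orbits are locally closed, so they cover all geometric points of $\calA$. Since $Z$ is stable under $I_{\bfc_N}$, it contains the orbit of $v$ as soon as it contains $v$. This is (2).
\end{proof}

\section{Proof of contractibility}

In this section, we prove Theorem \ref{thm_main}. Fix $w\in\calA(k)\cap\mathcal W$, and let $\chi$ and $Z$ be as in Proposition \ref{prop_enlarge}. We first show that the flow of $\chi$ toward $t=0$ cannot enter $\tube{Z}$ from outside.

\begin{lemma}\label{lem_no_entry}
Let $y\in X(K)$ with $\bar y\notin Z$. If $s<1$ is close enough to $1$ and $t$ is generic of radius $s$ over $K$, then $\chi([t])y\notin\tube{Z}$.
\end{lemma}

\begin{proof}
Consider the orbit map $t\mapsto\chi([t])y$ from the punctured perfectoid unit disc over $K^\flat$ to $X$. The Gauss point of radius $1$ maps to a point with reduction $\chi([\bar t])\bar y$. Let $\zeta$ be the rank two specialization of this Gauss point at which $|t|$ is infinitesimally smaller than $1$. It corresponds to the $\bar t$-adic valuation of the residue field.

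By Proposition \ref{prop_sp}(1), the image of $\zeta$ specializes to $\lim_{t\to0}\chi([t])\bar y$. This point is not in $Z$, by Proposition \ref{prop_enlarge}(2). Since $\spe$ is continuous, a whole open neighborhood of $\zeta$ specializes outside $Z$. Every such neighborhood contains the Gauss points of radius $s$ for all $s<1$ close to $1$.
\end{proof}

We now use Section \ref{sec_cell} with $T$ the centralizer of $S$. We take for $B=TU$ the Borel subgroup whose roots are \emph{negative} on $\chi$.

\begin{proposition}\label{prop_flow}
The space $V=\tube{Z}\cap\Omega^\Bk$ is contractible.
\end{proposition}

\begin{proof}
It is non-empty by Proposition \ref{prop_sp}(3) and Corollary \ref{cor_inflation}. By the choice of $B$, the conjugation $(u,n)\mapsto\chi(u)^{-1}n\chi(u)$ extends to a morphism $\bbA^1\times U\to U$, which sends $u=0$ to the identity. Evaluating it at $[u]$ and acting on $y_0$ gives a map $\bbD\times L^+U\to\Omega$. Since $L^+T$ fixes $y_0$ and $\Omega$ is separated, this map descends to
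\[
f\colon\bbD\times\Omega\to\Omega,\qquad f(u,y)=\chi([u])^{-1}y\ \text{ for }u\ne0,\qquad f(0,y)=y_0.
\]
Every compact subset of $\Omega^\Bk$ lies in the image of a quasi-compact open subset of $\Omega$. So the two homotopies below are continuous, by Lemma \ref{lem_gauss}.

First take $u=1+u'$, with $u'$ generic of radius $s$, and let $s$ increase from $0$ to $1$. Then $u$ is a unit, so $\chi([u])\in\calG(A(K'))$. As $Z$ is $\chi$-stable, this homotopy preserves $V$. It starts at the identity, and at the end $u$ is generic of radius $1$.

Next put $y(r)=f(u,y)$, with $u$ generic of radius $r$, and let $r$ decrease from $1$ to $0$. This homotopy ends with the constant map $y_0$. It remains to show that $y(r)\in\tube{Z}$ for all $r$, if $y\in V$. We know this for $r=1$.

Suppose that it fails for some $r>0$. Since $\tube{Z}$ is open, it fails for a largest radius $r_0<1$. Represent $y$ over a field $K$ such that $r_0=|\rho|$ for some $\rho\in K^\flat$, and put $y'=\chi([\rho])^{-1}y\in X(K)$. If $t$ is generic of radius $s$, then $\rho/t$ is generic of radius $r_0/s$. Therefore
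\[
y(r_0/s)=\chi([t])y'\qquad\text{for }r_0\le s\le1.
\]
Taking $s=1$ shows that $\overline{y'}\notin Z$. Lemma \ref{lem_no_entry} then gives $y(r_0/s)\notin\tube{Z}$ for $s$ slightly smaller than $1$. This contradicts the maximality of $r_0$.

Finally, the tube of the closed point $\bar y_0$ is an open neighborhood of $y_0$. It contains $y(r)$ for small $r>0$, and $y(r)\in\tube{Z}$. So $\bar y_0\in Z$, which settles the case $r=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $x\in\calA(k)$, and write $x=gw$ with $g\in I_\bfa$ and $w\in\mathcal W$. By Proposition \ref{prop_sp}(2), the element $g$ induces a homeomorphism from $\tube{w}$ to $\tube{x}$. By Proposition \ref{prop_enlarge} and Corollary \ref{cor_inflation}, the inclusions
\[
\tube{w}\ \subset\ \tube{Z}\ \supset\ \tube{Z}\cap\Omega^\Bk
\]
are homotopy equivalences. The last space is contractible by Proposition \ref{prop_flow}. Hence $\tube{x}$ is contractible.

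Now let $Z_1\subset\calA$ be a non-empty closed union of $I_\bfa$-orbits. Suppose that it has an orbit of positive dimension, and let $I_\bfa\cdot v$ be one of maximal dimension. Its complement $Z_1'$ in $Z_1$ is closed. The facet $v\bff$ is not in the closure of $\bfa$. So some wall of $\bfa$ bounds a half-apartment $\psi\supset\bfa$ with $v\bff\not\subset\psi$. By Lemma \ref{lem_wall}(1) and Proposition \ref{prop_unipotent}, the inclusion $\tube{Z_1'}\subset\tube{Z_1}$ is a homotopy equivalence. Repeating this leaves only the $I_\bfa$-fixed points of $Z_1$. There is exactly one, because $\calA$ lies in a single connected component of $\Fl_\calG$. Its tube is contractible by the first part.

The statements about $X^\circ$ follow from Corollary \ref{cor_inflation}.
\end{proof}

\section{Moduli of shtukas}

It remains to prove Corollary \ref{cor_shtukas}. Let $V_1$ be the tubular neighborhood over $C$ of the moduli space of shtukas at a closed point. Let $\Gamma$ be the group sheaf whose $(R,R^+)$-points are the $g\in\calG(W(R^+))$ that are congruent to $1$ modulo $[\varpi]$, for some pseudo-uniformizer $\varpi$ depending on $g$. By \cite[Theorem 3]{Gle21}, there are a tubular neighborhood $V_2=\calM^\circledcirc_{\calG,\mu/x}$ and a diagram of small v-sheaves
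\[
V_1\xleftarrow{\ q_1\ }P\xrightarrow{\ q_2\ }V_2
\]
in which both maps are $\Gamma$-torsors, for two different actions.

For $\rho\in C^\flat$ with $0<|\rho|=r<1$, let $\Gamma_r\subset\Gamma$ be the subgroup defined by $g\equiv1$ modulo $[\rho]$. Any map from a quasi-compact v-sheaf to $\Gamma$ factors through some $\Gamma_r$. \'Etale coordinates at the identity of $\calG$, followed by Teichm\"uller expansions, identify $\Gamma_r$ with a polydisc of radius $r$ of countable dimension. Let $g_r$ be generic of radius $r$ in these coordinates. Translations by $\Gamma_r(K)$ are automorphisms of the polydisc, so they fix its Gauss point. After extending $K$, all of this makes sense for every real $r\in(0,1)$.

Both $V_i$ are partially proper locally spatial diamonds, hence taut \cite[Proposition 18.10]{Sch17}. So $V_i^\Bk$ is locally compact Hausdorff, and each of its compact subsets is covered by an affinoid perfectoid space mapping to $P$. The space $V_2^\Bk$ is $\sigma$-compact, being open in $X^\Bk$. Since $\Gamma$ is a countable union of the $\Gamma_r$, the spaces $P^\Bk$ and $V_1^\Bk$ are also countable unions of compact sets. In particular, both $V_i^\Bk$ are paracompact.

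Call a continuous map to $P^\Bk$ \emph{locally bounded} if, locally on the source, it lands in the image of a qcqs v-sheaf mapping to $P$.

\begin{lemma}\label{lem_torsor}
Let $q\colon P\to V$ be one of the two torsors.
\begin{enumerate}
\item The map $P^\Bk\to V^\Bk$ has a locally bounded section.
\item Two locally bounded maps from a paracompact space to $P^\Bk$ that agree after composition with $q$ are homotopic.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem_gauss}, the formula $\theta(z,r)=g_rz$ defines a continuous map $P^\Bk\times[0,1)\to P^\Bk$ over $V^\Bk$, with $\theta(z,0)=z$. Let $Y,Y'$ be qcqs v-sheaves mapping to $P$. Then $Y\times_VY'$ is quasi-compact, so the difference map $Y\times_VY'\to\Gamma$ factors through some $\Gamma_{r_0}$. It follows that
\begin{equation}\label{eq_theta}
\theta(z,r)=\theta(z',r)\qquad\text{for all }r\ge r_0,
\end{equation}
whenever $z$ and $z'$ come from $Y$ and $Y'$ and have the same image in $V^\Bk$.

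(1) Choose a locally finite cover of $V^\Bk$ by compact sets $N_i$, and affinoid perfectoid spaces $Y_i\to P$ such that $Y_i^\Bk$ covers $N_i$. Choose a continuous function $r\colon V^\Bk\to(0,1)$ which, on each $N_i\cap N_j$, exceeds the bound $r_0$ attached to $(Y_i,Y_j)$; this includes the case $i=j$. Send $v\in N_i$ to $\theta(z,r(v))$, where $z$ is any point over $v$ coming from $Y_i$. This is well defined by \eqref{eq_theta}. It is continuous on $N_i$, which is a quotient of its compact preimage in $Y_i^\Bk$. On $N_i$, it lands in the image of $\Gamma_{r'}\times Y_i$ for some $r'<1$. So it is a locally bounded section.

(2) Let $a,a'$ be the two maps. By \eqref{eq_theta} and a partition of unity, there is a continuous function $r<1$ on their source with $\theta(a,r)=\theta(a',r)$. Scaling $r$ to $0$ shows that this map is homotopic to both $a$ and $a'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_shtukas}]
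Let $s_i$ be a locally bounded section of $q_i$. The maps $s_1$ and $s_2q_2s_1$ from $V_1^\Bk$ to $P^\Bk$ are locally bounded and agree after composition with $q_2$. They are homotopic by Lemma \ref{lem_torsor}(2). Composing with $q_1$ shows that the identity of $V_1^\Bk$ is homotopic to $q_1s_2q_2s_1$. This map factors through $V_2^\Bk=\tube{x}$, which is contractible by Theorem \ref{thm_main}. Since $V_1^\Bk$ is non-empty, it is contractible.
\end{proof}

\end{document}
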